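\documentclass{amsproc}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\def\real{\mathbb{R}}
\def\integer{\mathbb{Z}}
\def\torus{\mathbb{T}^d}
\def\cone{\mathbf{C}}
\def\BBf{\mathbf{B}}
\def\cA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\id{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Dynamical determinants and spectrum via finite matrices]
{Dynamical determinants and spectrum\\ via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C30, 37D20}

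\begin{abstract}
For a $C^r$ hyperbolic diffeomorphism and a $C^{r-1}$ weight, with $r>1$, Baladi and Tsujii bounded the essential spectral radius of the transfer operator by a variational expression. They also identified the eigenvalues beyond this bound with the inverse zeroes of the dynamical Fredholm determinant. We give a short self-contained proof of both theorems. A large iterate of the operator is written as a finite matrix plus a remainder, whose norm and traces are controlled by one matrix of nonnegative numbers. No nuclear operators, approximation numbers or regularised determinants are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical perspective}

The zeroes of $\det(\id-zM)=\exp(-\sum_n z^n\tr M^n/n)$ are the inverses of the nonzero eigenvalues of a finite matrix $M$. For the transfer operator of a hyperbolic map, sums over periodic points play the part of the traces, and one asks in which disc the same conclusion holds. Analytic systems were treated by Ruelle \cite{Ru}, Rugh \cite{Rugh} and Fried \cite{Fr}, and $C^r$ expanding maps by Ruelle \cite{Ru2}. For $C^r$ hyperbolic diffeomorphisms, Kitaev \cite{Ki} continued the determinant to an explicit disc, without a spectral interpretation. Once anisotropic Banach spaces were available \cite{BKL,GoL,BT1}, Liverani \cite{Li} and Liverani--Tsujii \cite{LT} obtained this interpretation in smaller discs. Baladi and Tsujii \cite{BT} reached Kitaev's disc.

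As far as we know, the argument of \cite{BT} and its variant in the book \cite{Bbook} are the only proofs of the full result. (The microlocal method of \cite{DZ} concerns $C^\infty$ systems. See \cite{Bq} for a comparison of approaches, and \cite{Je} for further developments.) Both write the operator as a small part plus a compact part, a power of which is nuclear. In \cite{BT} this requires estimates of approximation numbers, a second scale of spaces with spatial weights, a comparison of flat and nuclear traces, and a separate expansion when $r$ is small relative to the dimension. The purpose of this paper is to remove all these steps.

\smallskip
{\bf Reducing to finite matrices}

We place each chart in a torus, so that each frequency band is finite-dimensional. We then cut a finite block out of the matrix of a large iterate. The rest is dominated by positive kernels, and this one bound controls its norm and its traces, for every $r>1$. Putting the finite block back changes the $n$-th iterate by an operator of rank $O(n)$. The link between traces and eigenvalues is then just the inequality
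\begin{equation}\label{ranknorm}
|\tr \EE|\le \rank \EE\cdot\|\EE\|
\end{equation}
for operators of finite rank. The basic oscillatory integral also becomes easier. Since $p-q<r-1$ is a strict inequality, we can give up a little regularity and estimate one Fourier coefficient at a time.

\smallskip
{\bf Ideas taken from earlier work}

We use no result of \cite{BT1,BT}, but we keep several of their ideas: the dyadic decomposition with two cones, the $L^1$ norm on unstable leaves, the matrix of the operator and its triangular part, the flat trace as a sum over diagonal blocks, and the cyclic change of variables of \cite[\S7.2]{BT}. Lemma~\ref{pressure} is a short form of one inequality in \cite[\S3]{BT}. Proposition~\ref{local} is a slightly weaker form of the key estimate of \cite{BT1}, whose proof also involves a regularisation. Condition (\ref{hyp}) comes from the pinning coordinates of \cite{Rugh,Ki}. Fourier series were used for analytic maps of the torus in \cite{FR}. The removal of a finite rank part has precedents in work on zeta functions of interval maps \cite{HK} and on traces for smooth flows \cite{JZ}.

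\subsection{Main results}

Let $X$ be a $d$-dimensional $C^\infty$ Riemannian manifold and $T:X\to X$ a $C^r$ diffeomorphism, where $r>1$ is real. Let $\Lambda$ be a hyperbolic basic set, with splitting $E^u\oplus E^s$ of dimensions $d_u,d_s\ge1$. Let $V$ be any compact neighbourhood of $\Lambda$ with $\Lambda=\bigcap_{m\in\integer}T^m(V)$. Write $C^s(V)$ for the complex $C^s$ functions supported in the interior of $V$. For $g\in C^{r-1}(V)$, put
\[
\LL u=g\cdot u\circ T,\qquad g^{(m)}=\prod_{t=0}^{m-1}g\circ T^t .
\]
For $q<0<p$, define $Q=Q^{p,q}(T,g)\ge0$ by
\begin{multline*}
\log Q=\sup_\mu\Bigl\{h_\mu(T)+\int\log\frac{|g|}{|\det(DT|_{E^u})|}\,d\mu\\
+\max\bigl\{p\,\chi_\mu(DT|_{E^s}),\,|q|\,\chi_\mu(DT^{-1}|_{E^u})\bigr\}\Bigr\}.
\end{multline*}
Here $\mu$ runs over the ergodic invariant probability measures on $\Lambda$, $h_\mu$ is the entropy, and $\chi_\mu$ is the largest Lyapunov exponent. The next two statements are Theorems~1.1 and~1.5 of \cite{BT}.

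\begin{theorem}\label{A}
Let $q<0<p$ with $p-q<r-1$. There is a Banach space $\BB^{p,q}$ of distributions supported in $V$, which contains $C^s(V)$ for all $s>p$ and is contained in the dual\footnote{As in \cite[\S5.1]{BT}, the space embeds in the dual of $C^s(X)$. In particular its elements act continuously on $C^s(V)$.} of $C^s$ for all $s>|q|$, with the following property. For every $g\in C^{r-1}(V)$, the operator $\LL$ extends boundedly to $\BB^{p,q}$, with essential spectral radius at most $Q^{p,q}(T,g)$.
\end{theorem}

The dynamical Fredholm determinant is the power series
\[
d_\LL(z)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}\,\tau_n\Bigr),\qquad
\tau_n=\sum_{x\in\Lambda,\ T^nx=x}\frac{g^{(n)}(x)}{|\det(\id-DT^n(x))|}.
\]
(At fixed points of $T^n$ outside $\Lambda$, the weight $g^{(n)}$ vanishes.)

\begin{theorem}\label{B}
Let $g\in C^{r-1}(V)$.

\noindent{\rm(1)} The function $d_\LL$ is holomorphic in the disc of radius $(\inf Q^{p,q}(T,g))^{-1}$, the infimum being over $q<0<p$ with $p-q<r-1$.

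\noindent{\rm(2)} For such $p,q$ and $|z|<Q^{p,q}(T,g)^{-1}$, we have $d_\LL(z)=0$ exactly when $1/z$ is an eigenvalue of $\LL$ on $\BB^{p,q}$. The order of the zero is the algebraic multiplicity of the eigenvalue.
\end{theorem}

The equality of $Q^{p,q}(T,g)$ with Kitaev's own expression \cite[Lemma~1.4]{BT} is a separate statement, which we neither use nor reprove. Besides elementary Fourier analysis and the subadditive ergodic theorem, we use the following textbook facts.

\begin{itemize}
\item[(F1)] The bundles $E^u$, $E^s$ carry continuous inner products for which $\|DT|_{E^s}\|$ and $\|DT^{-1}|_{E^u}\|$ are at most some $\lambda_0<1$. The map $T|_\Lambda$ is expansive. For each $\epsilon>0$, every sufficiently fine pseudo-orbit in $\Lambda$ is $\epsilon$-shadowed by an orbit in $\Lambda$. See \cite[\S\S6.4, 18.1]{KH}.
\item[(F2)] For continuous $f:\Lambda\to\real$, the pressure $P_{top}(f)$ is the supremum of $h_\mu+\int f\,d\mu$ over invariant probability measures. It bounds the exponential growth rate of $\sum_{y\in Y_m}\exp\sum_{t<m}f(T^ty)$ for any $(m,\epsilon)$-separated sets $Y_m\subset\Lambda$. The entropy is upper semicontinuous in $\mu$, by expansiveness, and is the average of the entropies of the ergodic components. See \cite[Ch.~8--9]{W}.
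\item[(F3)] The essential spectral radius of an operator $M$ is the supremum of the $|z|$ for which $z-M$ is not Fredholm. It is at most $\|M^m-\FF\|^{1/m}$ whenever $\FF$ has finite rank. Beyond it, the spectrum consists of isolated eigenvalues of finite multiplicity. See \cite{Nu}.
\end{itemize}

The paper is arranged as follows. Section~\ref{S2} relates $Q$ to topological pressure. Section~\ref{S3} contains the local estimates. In Section~\ref{S4} we construct $\BB^{p,q}$, split the iterates, and prove Theorem~\ref{A}. Section~\ref{S5} deals with the flat trace, and Section~\ref{S6} with Theorem~\ref{B}.

We fix $p,q$ as in Theorem~\ref{A}, and $\lambda\in(\lambda_0,1)$. Constants $C$ may depend on $T,V,r,p,q,\lambda$ and on the charts and cutoffs fixed below. They do not depend on a weight, a local map, a frequency or a number of iterations.

\section{The bound $Q^{p,q}(T,g)$ and topological pressure}\label{S2}

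Put $g_n=|g|+1/n$, and define positive continuous functions on $\Lambda$ by
\[
\vartheta_n=\max\bigl\{\|DT^n|_{E^s}\|^p,\ \|(DT^n|_{E^u})^{-1}\|^{|q|}\bigr\},\quad
J_n=|\det(DT^n|_{E^u})|,
\]
and $\phi_n=g_n^{(n)}\vartheta_n/J_n$.

\begin{lemma}\label{pressure}
As $n\to\infty$ through powers of $2$, $\lim P_{top}(\frac1n\log\phi_n)\le\log Q$.
\end{lemma}

\begin{proof}
The functions $f_n(\mu)=h_\mu+\frac1n\int\log\phi_n\,d\mu$ are upper semicontinuous on the compact set of invariant probability measures. Since $\phi_{2n}\le\phi_n\cdot\phi_n\circ T^n$, they decrease to a limit $f$ along powers of $2$. For ergodic $\mu$, monotone convergence and the subadditive ergodic theorem show that $f(\mu)$ is the expression in braces in the definition of $Q$. By ergodic decomposition and monotone convergence, $f(\mu)\le\log Q$ for all invariant $\mu$. If $c>\log Q$, the nested compact sets $\{f_n\ge c\}$ thus have empty intersection, so they are eventually empty. Now apply (F2).
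\end{proof}

\section{Transfer operators on $\torus$}\label{S3}

\subsection{Cone-hyperbolic maps}

Write $v=(v_u,v_s)\in\real^{d_u}\times\real^{d_s}$, with Euclidean norms. Let $\Omega\subset\real^d$ be the open ball of radius $1/8$ about $0$. A \emph{local map} is a $C^r$ diffeomorphism $F$ from a nonempty open set $U\subset\Omega$ onto an open subset of $\Omega$, with $DF$ and $(DF)^{-1}$ bounded. Consider the following condition on a pair of vectors $(v,v')$:
\begin{equation}\label{hyp}
\max\{|v_u|,|v'_s|\}\le\lambda\max\{|v'_u|,|v_s|\}.
\end{equation}

\begin{definition}
An invertible matrix $A$ is \emph{cone-hyperbolic} if all pairs $(v,Av)$ satisfy (\ref{hyp}). A local map $F$ is cone-hyperbolic if all pairs $(w-\tilde w,F(w)-F(\tilde w))$ with $w,\tilde w\in U$ do. Its derivatives are then cone-hyperbolic matrices.
\end{definition}

Condition (\ref{hyp}) is transitive. Indeed, if it holds for $(v,v')$ and $(v',v'')$, then $\max\{|v'_u|,|v'_s|\}\le\lambda\max\{|v''_u|,|v_s|\}$, and substituting this gives (\ref{hyp}) for $(v,v'')$. So cone-hyperbolicity is preserved by composition. Note also that (\ref{hyp}) gives
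\begin{equation}\label{unst}
|v_s|\le|v_u|\quad\Longrightarrow\quad\max\{|v_u|,|v'_s|\}\le\lambda|v'_u| .
\end{equation}

We use two cones of frequencies, whose interiors cover $\real^d\setminus\{0\}$:
\begin{equation}\label{cones}
\cone_+=\{\sqrt\lambda\,|\xi_u|\le|\xi_s|\},\qquad
\cone_-=\{\sqrt\lambda\,|\xi_s|\le|\xi_u|\}.
\end{equation}
For an invertible matrix $A$, let $\theta(A)$ be the least $\theta\ge0$ such that, whenever $\xi=A^{tr}\eta\ne0$,
\[
(|\xi|/|\eta|)^p\le\theta\ \text{ if }\xi\in\cone_+,\qquad
(|\xi|/|\eta|)^q\le\theta\ \text{ if }\eta\in\cone_- .
\]
Let $J(A)$ be the minimum of $|\det(a\mapsto(A(a,\sigma a))_u)|$ over the linear maps $\sigma:\real^{d_u}\to\real^{d_s}$ with $\|\sigma\|\le1$. Both $\theta$ and $J$ are continuous. For a local map, put $\theta(F)=\sup_U\theta(DF)$ and $J(F)=\inf_UJ(DF)$.

\begin{lemma}\label{linear}
If $A$ and $A'$ are cone-hyperbolic matrices, then

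\noindent{\rm(a)} $A^{tr}\cone_-\cap\cone_+=\{0\}$ and $\theta(A'A)\le\theta(A')\theta(A)$;

\noindent{\rm(b)} $J(A)\ge1$, $J(A'A)\ge J(A')J(A)$ and $|\det(\id-A)|\ge(1-\lambda)^dJ(A)$.
\end{lemma}

\begin{proof}
Write $v'=Av$. By (\ref{hyp}), the map $H:v\mapsto(v'_u,v_s)$ is invertible, and $\Xi:(v'_u,v_s)\mapsto(v_u,v'_s)$ has norm at most $\lambda$ for the maximum of the two Euclidean norms.

(a) If $\xi=A^{tr}\eta$, then $\eta_u\cdot v'_u-\xi_s\cdot v_s=\xi_u\cdot v_u-\eta_s\cdot v'_s$. Maximising over $|v'_u|,|v_s|\le1$ gives $|\eta_u|+|\xi_s|\le\lambda(|\xi_u|+|\eta_s|)$. For $\xi\in\cone_+$ and $\eta\in\cone_-$, the right side is at most $\sqrt\lambda(|\xi_s|+|\eta_u|)$, which forces $\xi=\eta=0$. Hence $A^{tr}$ preserves $\cone_-$ and its inverse preserves $\cone_+$. This makes $\theta$ submultiplicative.

(b) By (\ref{unst}), $A$ maps graphs of slope at most $1$ to such graphs, and expands their first coordinate. This gives the first two claims. Since $(\id-\Xi)Hv=(v'_u-v_u,v_s-v'_s)$, we have $|\det(\id-A)|=|\det(\id-\Xi)|\,|\det H|$. The first factor is at least $(1-\lambda)^d$. The second is at least $J(A)$, as one sees by taking $\sigma=0$.
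\end{proof}

\subsection{Norms and frequency bands}

We identify functions on $\torus=\real^d/\integer^d$ with periodic functions, and regard $\Omega$ as a subset of $\torus$. A \emph{leaf} is the graph of a $1$-Lipschitz $C^1$ map $f:O\to\real^{d_s}$, where $O\subset\real^{d_u}$ is open and of diameter at most $1/4$. We equip $\torus$ with cones and a norm in one of three ways:
\[
\begin{array}{lll}
\text{type }+:&\cone_+=\real^d,\ \cone_-=\{0\},&\|u\|=\sup|u|;\\[2pt]
\text{type }0:&\cone_\pm\text{ as in (\ref{cones})},&\|u\|=\sup_{\text{leaves}}\int_O|u(a,f(a))|\,da;\\[2pt]
\text{type }-:&\cone_+=\{0\},\ \cone_-=\real^d,&\|u\|=\int_{\torus}|u|.
\end{array}
\]
Types $\pm$ will serve only for the part of $V$ away from $\Lambda$. Up to a constant, each norm dominates the next. All three are monotone in $|u|$ and translation invariant, so convolution with a probability density does not increase them.

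Take a smooth $\alpha:\real\to[0,\pi/2]$, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. For each type, take smooth, real, even, $0$-homogeneous functions $a_\pm$ on $\real^d\setminus\{0\}$, supported in $\cone_\pm$, with $a_+^2+a_-^2=1$. Put
\[
\psi_0(\xi)=\cos\alpha(|\xi|),\qquad
\psi_{\pm k}(\xi)=a_\pm(\xi)\sin\alpha(2^{1-k}|\xi|)\cos\alpha(2^{-k}|\xi|)\quad(k\ge1).
\]
For $k\ne0$ we have $2^{|k|-1}\le|\xi|\le2^{|k|+1}$ on $\supp\psi_k$. The squares telescope:
\begin{equation}\label{tele}
\sum_{|k|\le N}\psi_k(\xi)^2=\psi_0(2^{-N}\xi)^2 .
\end{equation}
The band $k\in\integer$ receives the weight
\[
\omega_k=2^{pk}\quad(k\ge0),\qquad\omega_k=2^{q|k|}\quad(k\le0).
\]
Thus $\omega_{k+1}/\omega_k\ge2^{\min\{p,|q|\}}>1$ for all $k$.

The multiplier $\psi_k(D)$ on $\torus$ is convolution with the trigonometric polynomial $\Psi_k(x)=\sum_{\xi\in\integer^d}\psi_k(\xi)e^{2\pi i\xi\cdot x}$. Let $b_k$ be the probability density on $\torus$ proportional to $(1+2^{|k|}\operatorname{dist}(x,\integer^d))^{-d-1}$. By Poisson summation, $\Psi_k$ is the periodisation of $2^{d|k|}\Psi(2^{|k|}x)$, where $\Psi$ is one of finitely many Schwartz functions. For $k\ne0$, all moments of $\Psi$ vanish. Therefore
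\begin{gather}
|\Psi_k|+2^{-|k|}|\nabla\Psi_k|\le Cb_k,\qquad b_k\ge C^{-1}2^{-|k|},\label{bk}\\
b_k(x+v)\le Cb_k(x)\quad\text{if }|v|\le2^{-|k|},\label{bk2}\\
\sup|\psi_k(D)u|\le C_s2^{-s|k|}\|u\|_{C^s}\quad\text{for }s>0.\label{Cs}
\end{gather}

\subsection{Positive kernels}

For a local map $F$ with domain $U$, set
\[
K^F_{k\ell}(x,y)=\int_Ub_k(x-w)\,b_\ell(F(w)-y)\,dw\qquad(x,y\in\torus).
\]
The source and the target of an operator may have different types.

\begin{lemma}\label{positive}
{\rm(a)} Let $S$ be an operator with a continuous kernel bounded in modulus by $K^F_{k\ell}$. If $F$ is cone-hyperbolic and both types are $0$, then $\|S\|\le1/J(F)$. If the source has type $+$ or the target has type $-$, then $\|S\|$ is bounded in terms of $F$ alone.

\noindent{\rm(b)} If $F_1,\dots,F_\nu$ are cone-hyperbolic and $k_1,\dots,k_\nu\in\integer$, then, with indices modulo $\nu$,
\[
\int_{(\torus)^\nu}\prod_{t=1}^\nu K^{F_t}_{k_tk_{t+1}}(x_t,x_{t+1})\,dx\le(1-\lambda)^{-d}\prod_{t=1}^\nu\frac1{J(F_t)} .
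\]
\end{lemma}

\begin{proof}
(a) Since $|Su|\le b_k*(1_U\cdot(b_\ell*|u|)\circ F)$, it suffices to bound the operator $u\mapsto1_U\cdot u\circ F$. It is bounded for the sup norm and for the $L^1$ norm, which proves the second claim. For the first, note that a leaf meets at most one integer translate of $U$, so we need only consider leaves contained in $U$. On such a leaf, the map $a\mapsto F(a,f(a))_u$ is injective by (\ref{unst}), and its Jacobian is at least $J(F)$. The image of the leaf is a leaf, by (\ref{unst}) and $F(U)\subset\Omega$. A change of variables gives the claim.

(b) Integrating in the $x_t$, we find that the left side equals
\[
\int_{U_1\times\dots\times U_\nu}\prod_t(b_{k_{t+1}}*b_{k_{t+1}})(F_t(w_t)-w_{t+1})\,dw .
\]
The map $(w_t)\mapsto(F_t(w_t)-w_{t+1})$ takes its values in a fundamental domain of $(\torus)^\nu$. It is injective: if two points have the same image, their differences $v_t$ satisfy (\ref{hyp}) for each pair $(v_t,v_{t+1})$, hence for $(v_t,v_t)$, so $v_t=0$. By block elimination, its Jacobian is $|\det(\id-DF_\nu(w_\nu)\cdots DF_1(w_1))|$. By Lemma~\ref{linear}, this is at least $(1-\lambda)^d\prod_tJ(F_t)$. Change variables and use $\int b_k*b_k=1$.
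\end{proof}

\subsection{The matrix of a local transfer operator}

Let $F$ be a local map, and let $G$ be a $C^{r-1}$ function with compact support in its domain $U$. Put $L_{F,G}u=G\cdot u\circ F$. The operator $S_{k\ell}=\psi_k(D)L_{F,G}\psi_\ell(D)$ has the kernel
\[
S_{k\ell}(x,y)=\int_U\Psi_k(x-w)\,G(w)\,\Psi_\ell(F(w)-y)\,dw .
\]
In the next statement, including the definition of $\theta(F)$, the cone $\cone_-$ is that of the source and $\cone_+$ is that of the target.

\begin{proposition}\label{local}
Suppose that $DF(w)^{tr}\cone_-\cap\cone_+=\{0\}$ for all $w\in U$, and let $\theta>0$ with $\theta\ge\theta(F)$. Then
\[
\frac{\omega_k}{\omega_\ell}\,|S_{k\ell}(x,y)|\le(t_{k\ell}+e_{k\ell})\,K^F_{k\ell}(x,y)
\]
for nonnegative numbers $t_{k\ell}$, $e_{k\ell}$ such that
\[
t_{k\ell}=0\ \text{ if }\ \omega_k>4^r\theta\,\omega_\ell,\qquad
\sup_\ell\sum_kt_{k\ell}\le C\theta\sup|G|,\qquad
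\sum_{k,\ell}e_{k\ell}<\infty .
\]
\end{proposition}

\begin{proof}
By (\ref{bk}), we always have $|S_{k\ell}|\le C\sup|G|\cdot K^F_{k\ell}$. For $\omega_k\le4^r\theta\omega_\ell$, take $t_{k\ell}=C\sup|G|\cdot\omega_k/\omega_\ell$ and $e_{k\ell}=0$. The bound on $\sum_kt_{k\ell}$ holds because the weights grow geometrically.

Call the other pairs \emph{forbidden}, and put $N=\max\{|k|,|\ell|\}$. Fix $s$ with $p-q<s<r-1$. Since $\omega_k/\omega_\ell\le2^{(p-q)N}$, it suffices to prove
\begin{equation}\label{gain}
|S_{k\ell}|\le O(2^{-sN})\,K^F_{k\ell}\qquad\text{for forbidden pairs with $N$ large.}
\end{equation}
In this proof, implied constants may depend on $F$, $G$, $\theta$ and $s$. Let $U'\subset U$ be a compact neighbourhood of $\supp G$.

\smallskip
\emph{Step 1: separation of frequencies.} We claim that there is $c>0$ such that, for forbidden pairs with $N$ large,
\begin{equation}\label{sep}
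|DF(w)^{tr}\eta-\xi|\ge c\,2^N\qquad(w\in U',\ \xi\in\supp\psi_k,\ \eta\in\supp\psi_\ell).
\end{equation}
Otherwise, along a sequence with $N\to\infty$, the triple $(w,2^{-N}\xi,2^{-N}\eta)$ tends to a limit $(\bar w,\bar\xi,\bar\eta)$ with $\bar\xi=DF(\bar w)^{tr}\bar\eta$. One of $\bar\xi$, $\bar\eta$ is nonzero, hence both are. So $|k|,|\ell|\to\infty$, and we may assume that the signs of $k$ and $\ell$ are constant. The case $k>0>\ell$ contradicts the hypothesis on the cones. If $k<0<\ell$, then $\omega_k/\omega_\ell\to0$. If the signs agree, then $\limsup\omega_k/\omega_\ell\le4^{\max\{p,|q|\}}\theta<4^r\theta$, because $2^{|k|-|\ell|}$ is within a factor $4$ of $|\xi|/|\eta|$. In both cases the pairs are eventually not forbidden. This proves (\ref{sep}).

\smallskip
\emph{Step 2: smoothing.} Put $h=2^{-(s+1)N/r}$. Then $2^Nh^r=2^{-sN}$, and $2^Nh=2^{\epsilon N}$ with $\epsilon=1-(s+1)/r>0$. Fix a real $C^\infty$ function of compact support and integral $1$, whose moments of orders $1,\dots,[r]$ vanish. Let $F_h$ and $G_h$ be the convolutions of $F$ and $G$ with this mollifier at scale $h$. For large $N$, the support of $G_h$ lies in the interior of $U'$. On $U'$, Taylor's formula gives
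\[
F-F_h=O(h^r),\qquad|G-G_h|+|DF-DF_h|=O(h^{r-1}),
\]
while the derivatives of order $j$ of $G_h$ and $DF_h$ are $O_j(h^{-j})$. Let $\tilde S_{k\ell}$ be the kernel obtained by replacing $F,G$ with $F_h,G_h$. Since $h^{r-1}\le2^Nh^r=2^{-sN}$, the bounds (\ref{bk}) and (\ref{bk2}) give
\[
|S_{k\ell}-\tilde S_{k\ell}|\le O(h^{r-1}+2^Nh^r)\,K^F_{k\ell}=O(2^{-sN})\,K^F_{k\ell}.
\]

\smallskip
\emph{Step 3: the smoothed kernel is negligible.} Expand $\Psi_k$ and $\Psi_\ell$. Then $\tilde S_{k\ell}(x,y)$ is a sum of $O(2^{2dN})$ terms, each bounded by the modulus of an integral
\[
\int G_h(w)e^{i\Phi(w)}\,dw,\qquad\Phi(w)=2\pi(\eta\cdot F_h(w)-\xi\cdot w),
\]
with $\xi\in\supp\psi_k$ and $\eta\in\supp\psi_\ell$. By (\ref{sep}), $|\nabla\Phi|\ge c2^N$ on $U'$ for large $N$. So the derivatives of order $j\ge0$ of $Z=\nabla\Phi/|\nabla\Phi|^2$ are $O_j(2^{-N}h^{-j})$. An integration by parts replaces an amplitude $a$ by $i\operatorname{div}(aZ)$. After $j$ of them, the integral is seen to be $O_j((2^Nh)^{-j})=O_j(2^{-j\epsilon N})$. Hence $\sup|\tilde S_{k\ell}|$ decays faster than every power of $2^{-N}$. As $K^F_{k\ell}\ge C^{-1}4^{-N}\operatorname{vol}(U)$ by (\ref{bk}), we obtain (\ref{gain}).
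\end{proof}

\section{The transfer operator $\LL$ and its matrix}\label{S4}

\subsection{Local charts}

Cover $V$ by finitely many open balls $V_i$, $i\in I$, of small radius $\delta$ and with centres $x_i\in V$. Write $i\to j$ if $T(V_i)\cap V_j\ne\emptyset$. Give $i$ type $0$ if it lies on a bi-infinite path of this graph, and let $I_0$ be the set of such indices. Give any other index type $+$ if it can be reached from $I_0$, and type $-$ if not.

A path with both ends in $I_0$ stays in $I_0$. Hence the type does not decrease along arrows, for the order $-<0<+$. In particular, if an arrow $i\to j$ does not lie within $I_0$, then $i$ has type $-$ or $j$ has type $+$. There is no cycle outside $I_0$, and $i\in I_0$ whenever $V_i$ meets $\Lambda$.

The centres along a bi-infinite path form an $O(\delta)$-pseudo-orbit in $V$. Any limit of these as $\delta\to0$ is an orbit in $V$, hence in $\Lambda$. Therefore $\max_{i\in I_0}d(x_i,\Lambda)\to0$ as $\delta\to0$.

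Put $\kappa_i=A_i\circ\exp_{x_i}^{-1}$, with $A_i:T_{x_i}X\to\real^d$ linear. For $i\notin I_0$, let $A_i$ be any isometry. For $i\in I_0$, let $A_i$ be parallel transport to a nearest point $y_i\in\Lambda$, followed by a map sending $E^u(y_i)$ and $E^s(y_i)$ onto the two factors of $\real^d$, isometrically for the inner products in (F1). For small $\delta$, the set $\kappa_i(V_i)$ is a convex subset of $\Omega$.

Let $i\to j$ lie within $I_0$. As $\delta\to0$, we have $d(Ty_i,y_j)\to0$ uniformly. So, on $\kappa_i(V_i)$, the derivative of $\kappa_jT\kappa_i^{-1}$ is within $o(1)$ of a constant matrix $\operatorname{diag}(D_u,D_s)$ with $\|D_u^{-1}\|,\|D_s\|\le\lambda_0$. By convexity, the difference $v$ of two points and the difference $v'$ of their images satisfy
\[
\max\{|v_u|,|v_s'|\}\le\lambda_0\max\{|v'_u|,|v_s|\}+o(1)(|v_u|+|v_s|).
\]
We may therefore fix $\delta$ so small that:
\begin{itemize}
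\item[(C1)] for $i\to j$ within $I_0$, the local map $\kappa_jT\kappa_i^{-1}$ on $\kappa_i(V_i\cap T^{-1}V_j)$ is cone-hyperbolic;
\item[(C2)] on $\Lambda\cap V_i$, the spaces $D\kappa_iE^u$ and $D\kappa_iE^s$ are graphs of slope at most $\lambda/2$ over $\real^{d_u}$ and $\real^{d_s}$ respectively.
\end{itemize}

\begin{lemma}\label{compare}
Let $n\ge1$ and $y\in\Lambda\cap V_i\cap T^{-n}V_j$. The derivative $A$ of $\kappa_jT^n\kappa_i^{-1}$ at $\kappa_i(y)$ satisfies $\theta(A)\le C\vartheta_n(y)$ and $J(A)\ge C^{-1}J_n(y)$.
\end{lemma}

\begin{proof}
We read $E^u$ and $E^s$ in the charts. Let $\xi=A^{tr}\eta$. By (C2), if $\xi\in\cone_+$ then $|\xi|\le C\|\xi|_{E^s}\|\le C\|A|_{E^s}\|\,|\eta|$. Likewise, if $\eta\in\cone_-$ then $|\eta|\le C\|\eta|_{E^u}\|\le C\|(A|_{E^u})^{-1}\|\,|\xi|$. This bounds $\theta(A)$. Next, $A$ is cone-hyperbolic by (C1), so it maps graphs of slope at most $1$ to such graphs. By (C2), the projection onto $E^u$ along $E^s$ has Jacobian between $C^{-1}$ and $C$ on these graphs. Since $A$ intertwines the projections at $y$ and $T^ny$, the bound on $J(A)$ follows.
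\end{proof}

\subsection{The space $\BB^{p,q}$ and the operator $\MM$}\label{space}

To each $i\in I$ we attach a torus of the same type, with its own functions $\psi_k$. For $(i,k)\in I\times\integer$, let $E_{i,k}$ be the finite-dimensional space of trigonometric polynomials with frequencies in $\supp\psi_k$, normed by $\omega_k\|\cdot\|$. Let $\BBf$ be the $\ell^1$ direct sum of the $E_{i,k}$. Take $C^\infty$ functions $\chi_i:X\to[0,1]$, compactly supported in $V_i$, with $\sum\chi_i^2=1$ on $V$. Define
\[
(\QQ u)_{i,k}=\psi_k(D)\bigl((\chi_iu)\circ\kappa_i^{-1}\bigr),\qquad
\RR\bigl((u_{i,k})\bigr)=\sum_{i,k}\chi_i\cdot(\psi_k(D)u_{i,k})\circ\kappa_i .
\]

By (\ref{Cs}), $\QQ:C^s(V)\to\BBf$ is bounded for $s>p$. By (\ref{tele}) and (\ref{Cs}), $\RR\QQ u=u$ for $u\in C^s(V)$, with uniform convergence of the series. Since $\psi_k(D)$ is symmetric, (\ref{Cs}) also gives
\[
\Bigl|\int_{\torus}v\cdot\psi_k(D)u_{i,k}\Bigr|\le C_s2^{-s|k|}\|v\|_{C^s}\|u_{i,k}\|_{L^1}.
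\]
So $\RR$ is bounded from $\BBf$ to the dual of $C^s(X)$ for $s>|q|$.

Let $\BBf_V$ be the closure of $\QQ C^\infty(V)$ in $\BBf$. It contains $\QQ C^s(V)$ for $s>p$, by approximation in $C^{s'}$ with $p<s'<s$. Each coordinate of $\QQ$ is continuous on distributions, so $\QQ\RR=\id$ on $\BBf_V$. In particular, $\RR$ is injective there.

\begin{definition}
The space $\BB^{p,q}$ is $\RR(\BBf_V)$, with the norm $\|\QQ u\|_{\BBf}$.
\end{definition}

This Banach space does not depend on $g$, and it satisfies the inclusions of Theorem~\ref{A}.

On finitely supported sequences, put $\MM=\QQ\LL\RR$. For $m\ge1$, the entry of $\QQ\LL^m\RR$ from $E_{j,\ell}$ to $E_{i,k}$ is $\psi_k(D)L_{F,G}\psi_\ell(D)$, where
\begin{equation}\label{entries}
F=\kappa_jT^m\kappa_i^{-1},\qquad G=(\chi_i\cdot g^{(m)}\cdot\chi_j\circ T^m)\circ\kappa_i^{-1}
\end{equation}
on $\kappa_i(V_i\cap T^{-m}V_j)$. For $m=1$, the entry vanishes unless $i\to j$, and then Proposition~\ref{local} applies. Indeed, its cone hypothesis follows from (C1) and Lemma~\ref{linear} within $I_0$, and for other arrows one of the two cones is $\{0\}$. By Lemma~\ref{positive}(a), the norms of the entries have uniformly bounded column sums. So $\MM$ extends boundedly to $\BBf$.

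For finitely supported $\mathbf u$ we have $\LL\RR\mathbf u\in C^{r-1}(V)$, and $r-1>p$. Hence $\MM\BBf\subset\BBf_V$. For $u\in C^{r-1}(V)$, the uniform convergence of $\RR\QQ u$ gives $\MM\QQ u=\QQ\LL u$. Thus $\LL$ extends boundedly to $\BB^{p,q}$, where it is conjugate to $\MM|_{\BBf_V}$, and (\ref{entries}) describes the entries of $\MM^m$.

Split $\BBf=\BBf_-\oplus\BBf_0\oplus\BBf_+$ according to the type of $i$. Then $\MM$ is block triangular. Its diagonal blocks on $\BBf_\pm$ are nilpotent, since there is no cycle outside $I_0$. Let $\MM_0$ be the diagonal block on $\BBf_0$. The entries of $\MM_0^m$ are those of $\MM^m$ with $i,j\in I_0$.

\begin{lemma}\label{same}
The operators $\LL$ on $\BB^{p,q}$ and $\MM_0$ on $\BBf_0$ have the same essential spectral radius, and the same nonzero eigenvalues with the same algebraic multiplicities.
\end{lemma}

\begin{proof}
Suppose that an operator $M$ has a closed invariant subspace. Of the two operators induced on the subspace and on the quotient, suppose that one is nilpotent, and call the other $M'$. For $z\ne0$ and $n\ge1$, the snake lemma shows that $(z-M)^n$ and $(z-M')^n$ have isomorphic kernels and isomorphic cokernels. So $M$ and $M'$ share the spectral data in the statement. Apply this to $\BBf_V\subset\BBf$, and then to the invariant flag $\BBf_-\subset\BBf_-\oplus\BBf_0\subset\BBf$.
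\end{proof}

\subsection{Decomposition of the iterates}

From now on, all indices $i,j$ belong to $I_0$.

\begin{lemma}\label{pieces}
Let $\rho>Q$. For all large $m$, each operator $L_{F,G}$ in {\rm(\ref{entries})} is a finite sum of operators $L_{F_a,G_a}$ with $F_a$ cone-hyperbolic, in such a way that
\[
4^r\theta(F_a)<1\quad\text{for all }a,\qquad
\sum_a\frac{\theta(F_a)\sup|G_a|}{J(F_a)}\le\rho^m .
\]
The sum includes the pieces of all pairs $(i,j)$.
\end{lemma}

\begin{proof}
Let $C_0$ be twice the constant of Lemma~\ref{compare}. By Lemma~\ref{pressure}, we can fix $n$ with
\begin{equation}\label{choosen}
C_0\sup\vartheta_n\le\tfrac12,\qquad C_0^{2/n}\exp P_{top}(\tfrac1n\log\phi_n)<\rho .
\end{equation}
Take $\epsilon>0$ so small that every ball of radius $2\epsilon$ centred in $\Lambda$ lies in some $V_i$. By Lemma~\ref{compare} and uniform continuity, we may also assume the following. If $x,y\in V_i\cap T^{-n}V_j$, $y\in\Lambda$ and $d(x,y)<2\epsilon$, and if $A$ is the derivative of $\kappa_jT^n\kappa_i^{-1}$ at $\kappa_i(x)$, then
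\begin{equation}\label{block}
|g^{(n)}(x)|\le g_n^{(n)}(y),\qquad\theta(A)\le C_0\vartheta_n(y),\qquad J(A)\ge J_n(y)/C_0 .
\end{equation}

Let $Y_m$ be a maximal $(m,\epsilon)$-separated subset of $\Lambda$. The sets $\bigcap_{|t|<N}T^{-t}V$ shrink to $\Lambda$ as $N\to\infty$. By shadowing, there is thus $N\ge1$, independent of $m$, with the following property: if $x,Tx,\dots,T^{m-1}x\in V$, then some $y\in Y_m$ satisfies
\begin{equation}\label{shadow}
d(T^tx,T^ty)<2\epsilon\qquad(N\le t\le m-N).
\end{equation}
For $y\in Y_m$ and each of these times $t$, fix $i_t\in I_0$ such that $V_{i_t}$ contains the $2\epsilon$-ball about $T^ty$. A label $a$ consists of a point $y\in Y_m$ and an arbitrary choice of $i_t\in I_0$ for the other $2N$ times $t\in[0,m]$. Let $W_a$ be the open set of those $x\in\bigcap_{t=0}^mT^{-t}V_{i_t}$ which satisfy (\ref{shadow}). We discard $a$ if $W_a$ is empty.

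Recall that a path from $i$ to $j$ stays in $I_0$. So the sets $\kappa_i(W_a)$ with $(i_0,i_m)=(i,j)$ cover the support of $G$ in (\ref{entries}). A subordinate smooth partition of unity splits $G$ into functions $G_a$ with $\sup|G_a|\le\sup_{W_a}|g^{(m)}|$. The restriction $F_a$ of $F$ to $\kappa_i(W_a)$ is a composition of $m$ maps from (C1), so it is cone-hyperbolic.

Fix a residue $t_0$ modulo $n$, and cut $[0,m]$ at the times $t\equiv t_0$ in $[N,m-N]$. The two end intervals have length at most $N+n$, and (\ref{block}) applies to all the others. By Lemma~\ref{linear},
\[
\theta(F_a)\le C'\prod_tC_0\vartheta_n(T^ty),\qquad
\frac{\theta(F_a)\sup|G_a|}{J(F_a)}\le C'\prod_tC_0^2\phi_n(T^ty),
\]
with $C'$ independent of $m$ and $a$. We may let the products run over all $t\equiv t_0$ in $[0,m)$, because this adds a bounded number of factors which are bounded below. The first bound and (\ref{choosen}) give $4^r\theta(F_a)<1$ for large $m$. The geometric mean of the second over the $n$ residues is
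\[
\frac{\theta(F_a)\sup|G_a|}{J(F_a)}\le C'C_0^{2m/n}\exp\sum_{t=0}^{m-1}\frac1n\log\phi_n(T^ty).
\]
Each $y$ occurs in at most $|I_0|^{2N}$ labels. Sum over $a$, and use (F2) and (\ref{choosen}).
\end{proof}

\subsection{The end of the proof of Theorem~\ref{A}}

For a nonnegative matrix $\mathbf c$ indexed by $I_0\times\integer$, let $\|\mathbf c\|$ be the supremum of its column sums. This norm is submultiplicative and bounds every entry.

\begin{definition}
The matrix $\mathbf c$ \emph{dominates} a bounded operator $\cA$ on $\BBf_0$ if the following holds for all $\gamma=(i,k)$ and $\gamma'=(j,\ell)$. The entry $\cA_{\gamma\gamma'}$ is the restriction to $E_{\gamma'}$ of an integral operator with range in $E_\gamma$, whose continuous kernel satisfies
\[
\frac{\omega_k}{\omega_\ell}\,|\cA_{\gamma\gamma'}(x,y)|\le c_{\gamma\gamma'}K(x,y).
\]
Here $K$ is a finite convex combination, depending on $\gamma$ and $\gamma'$, of kernels $J(F)K^F_{k\ell}$ with $F$ cone-hyperbolic.
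\end{definition}

In this case $\|\cA\|\le\|\mathbf c\|$, by Lemma~\ref{positive}(a).

\begin{proposition}\label{split}
Let $\rho>Q$. For all large $m$ we have $\MM_0^m=\cA_m+\FF_m$, where $\FF_m$ has finite rank and $\cA_m$ is dominated by a matrix $\mathbf c_m$ with
\[
\|\mathbf c_m\|\le\rho^m,\qquad\sum_{i,j}\sum_{k\ge\ell}(\mathbf c_m)_{(i,k),(j,\ell)}\le\rho^m .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{pieces} with some $\rho'\in(Q,\rho)$, and then Proposition~\ref{local} to each piece, with $\theta=\theta(F_a)$. Divide the resulting $t_{k\ell}$ and $e_{k\ell}$ by $J(F_a)$, and sum over the pieces belonging to each pair $(i,j)$. We find that $\MM_0^m$ is dominated by a matrix $\mathbf t+\mathbf e$ with the following properties. First, $\|\mathbf t\|\le C\rho'^m\le\rho^m/2$ for large $m$. Second, the entries of $\mathbf t$ with $k\ge\ell$ vanish, since $4^r\theta(F_a)<1$. Third, the entries of $\mathbf e$ are summable.

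Choose a finite set of positions outside which the entries of $\mathbf e$ add up to at most $\rho^m/2$. Let $\FF_m$ consist of the entries of $\MM_0^m$ in these positions. It has finite rank because each $E_\gamma$ is finite-dimensional. Put $\cA_m=\MM_0^m-\FF_m$, and let $\mathbf c_m$ be $\mathbf t+\mathbf e$ with the entries in these positions replaced by zero.
\end{proof}

By (F3), the essential spectral radius of $\MM_0$ is at most $\|\cA_m\|^{1/m}\le\rho$, for every $\rho>Q$. With Subsection~\ref{space} and Lemma~\ref{same}, this proves Theorem~\ref{A}.\qed

\section{The flat trace}\label{S5}

Let $\PP_N$ be the projection of $\BBf_0$ onto the bands $|k|\le N$. It has finite rank. For a bounded operator $\cA$ on $\BBf_0$, put
\[
\tr^\flat\cA=\lim_{N\to\infty}\tr(\PP_N\cA)=\lim_{N\to\infty}\sum_{\gamma=(i,k),\ |k|\le N}\tr\cA_{\gamma\gamma}
\]
when the limit exists. This is linear in $\cA$. For operators of finite rank it is the usual trace: if $\cA=v\otimes v^*$, then $\tr(\PP_N\cA)=v^*(\PP_Nv)\to v^*(v)$.

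\begin{proposition}\label{dyn}
For every $n\ge1$, $\tr^\flat\MM_0^n=\tau_n$.
\end{proposition}

\begin{proof}
Fix $i\in I_0$, and take $F,G$ from (\ref{entries}) with $j=i$ and $m=n$. The contribution of $i$ to $\tr(\PP_N\MM_0^n)$ is
\[
\sum_{|k|\le N}\int_{\torus}S_{kk}(x,x)\,dx=\int G(w)\,\Delta_N(F(w)-w)\,dw,\qquad
\Delta_N=\sum_{|k|\le N}\Psi_k*\Psi_k .
\]
By (\ref{tele}) and Poisson summation, $\int_{\torus}\Delta_N=1$ and $|\Delta_N|\le Cb_N$. So $\Delta_N$ is an approximate identity, and tends to zero uniformly away from $\integer^d$. Note that $|F(w)-w|<1/4$.

A fixed point of $F$ in $\supp G$ comes from a periodic orbit in $V$, hence in $\Lambda$. So $\id-DF$ is invertible there, and these points are finite in number. Near each of them, take $F(w)-w$ as a new variable. The integral then tends to
\[
\sum_{F(w)=w\in\supp G}\frac{G(w)}{|\det(\id-DF(w))|}
=\sum_{x\in\Lambda,\ T^nx=x}\frac{\chi_i(x)^2g^{(n)}(x)}{|\det(\id-DT^n(x))|}.
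\]
Finally, $\sum_{i\in I_0}\chi_i^2=1$ on $\Lambda$.
\end{proof}

\begin{proposition}\label{small}
Let $\cA_{m_1},\dots,\cA_{m_\nu}$ be given by Proposition~\ref{split}, and let $n=m_1+\dots+m_\nu$. Then their product has a flat trace, and
\[
|\tr^\flat(\cA_{m_1}\cdots\cA_{m_\nu})|\le(1-\lambda)^{-d}\,\nu\rho^n .
\]
\end{proposition}

\begin{proof}
Expand the diagonal entries of the product as sums over cycles of indices $\gamma_t=(i_t,k_t)$, with $t$ modulo $\nu$. The trace of the term of a cycle is the integral of its kernel on the diagonal. The ratios of weights cancel around the cycle. By Lemma~\ref{positive}(b), the sum of the moduli of all these traces is therefore at most
\[
(1-\lambda)^{-d}\sum_{\gamma_1,\dots,\gamma_\nu}\ \prod_{t=1}^\nu(\mathbf c_{m_t})_{\gamma_t\gamma_{t+1}} .
\]
Every cycle has a step $t$ with $k_t\ge k_{t+1}$. For a given $t$, the cycles with this property contribute
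\[
\sum_{\gamma_t,\gamma_{t+1}:\ k_t\ge k_{t+1}}(\mathbf c_{m_t})_{\gamma_t\gamma_{t+1}}\,
(\mathbf c_{m_{t+1}}\cdots\mathbf c_{m_\nu}\mathbf c_{m_1}\cdots\mathbf c_{m_{t-1}})_{\gamma_{t+1}\gamma_t}
\le\rho^{m_t}\rho^{n-m_t}
\]
to the last sum, by the two bounds of Proposition~\ref{split}. There are $\nu$ choices of $t$.
\end{proof}

\section{Dynamical determinants: Proof of Theorem~\ref{B}}\label{S6}

Take $\rho>Q$ which is not the modulus of an eigenvalue of $\MM_0$. Such $\rho$ exist arbitrarily close to $Q$. Let $\zeta_1,\dots,\zeta_R$ be the eigenvalues of modulus greater than $\rho$, repeated according to algebraic multiplicity. By Lemma~\ref{same}, they are the same for $\MM_0$ and for $\LL$. Let $\Pi$ be the corresponding spectral projector of $\MM_0$. Then
\[
\tr(\MM_0^n\Pi)=\sum_{j=1}^R\zeta_j^n,\qquad\|\MM_0^n(\id-\Pi)\|=O(\rho^n).
\]

Fix $m$ so that Proposition~\ref{split} applies to $m$ and $m+1$. Write each large $n$ as $m_1+\dots+m_\nu$ with $m_t\in\{m,m+1\}$, and consider
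\[
\EE_n=\MM_0^n(\id-\Pi)-\cA_{m_1}\cdots\cA_{m_\nu}.
\]
Its norm is $O(\rho^n)$. Its rank is $O(n)$, because
\[
\EE_n=-\MM_0^n\Pi+\sum_{t=1}^\nu\cA_{m_1}\cdots\cA_{m_{t-1}}\,\FF_{m_t}\,\MM_0^{m_{t+1}+\dots+m_\nu}.
\]
The trace of $\EE_n$ is a sum of at most $\rank\EE_n$ eigenvalues, so (\ref{ranknorm}) holds and gives $\tr\EE_n=O(n\rho^n)$. By Propositions~\ref{dyn} and~\ref{small},
\[
\varepsilon_n:=\tau_n-\sum_{j=1}^R\zeta_j^n=\tr\EE_n+\tr^\flat(\cA_{m_1}\cdots\cA_{m_\nu})=O(n\rho^n).
\]
Consequently
\[
d_\LL(z)=\prod_{j=1}^R(1-z\zeta_j)\cdot\exp\Bigl(-\sum_{n\ge1}\frac{\varepsilon_n}{n}z^n\Bigr),
\]
where the exponential is holomorphic and nowhere zero for $|z|<1/\rho$. Letting $\rho$ decrease to $Q$, we see that $d_\LL$ is holomorphic for $|z|<1/Q$ and that assertion~(2) holds. Assertion~(1) follows by varying $p$ and $q$.\qed

\end{document}
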